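\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\HFKm}{HFK^-}
\newcommand{\CFKm}{CFK^-}
\newcommand{\Khr}{\widetilde{Kh}}
\newcommand{\CKhr}{\widetilde{CKh}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title{On twisting a band sum of two unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Watson proved that twisting the band in a non-trivial band sum of two unknots produces infinitely many distinct knots with the same knot Floer homology. We give a short proof. In both knot Floer homology and Khovanov homology, we pass from the unlink to the band sum and back, and observe that the composite map is non-zero. This determines the relevant skein sequence. The argument needs no concordance invariants, no Lee--Turner spectral sequence, no ribbon concordance maps and no immersed curves. As in the original proof, Kronheimer and Mrowka's unknot detection theorem is quoted.
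\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot obtained by joining the two components of an unlink with a band, and let $K_i$ be the result of adding $i$ full twists to that band. The Alexander and Jones polynomials respond to the twisting in opposite ways. With the conventions fixed below, their skein relations give
\begin{equation}\label{eq:poly}
\Delta_{K_i}=\Delta_K \qquad\text{and}\qquad V_{K_i}-1=q^{4i}\,(V_K-1).
\end{equation}
So the Alexander polynomial is constant on the family, while the Jones polynomial separates its members provided that $V_K\neq1$. The main botany theorem of Hedden and Watson lifts the first statement to knot Floer homology and shows that the knots are distinct without any proviso on $V_K$. All homology groups in this note have coefficients in $\F=\Z/2\Z$.

\begin{thm}[Hedden--Watson {\cite[Theorem 1]{HW}}]\label{thm:main}
Suppose that the band sum $K$ is a non-trivial knot. Then for all integers $i\ne j$:
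\begin{itemize}
\item[(i)] $\HFKm(K_i)\cong\HFKm(K_j)$ as bigraded $\F[U]$-modules, and $\HFKa(K_i)\cong\HFKa(K_j)$ as bigraded vector spaces;
\item[(ii)] $K_i$ and $K_j$ are not isotopic. In fact, their reduced Khovanov homologies differ.
\end{itemize}
\end{thm}

Knot Floer homology determines the genus \cite{OSgenus} and whether a knot fibers \cite{Ghiggini,Ni}, so the theorem has the following consequence.

\begin{cor}[{\cite[Corollary 2]{HW}}]
If $K$ is non-trivial, then the $K_i$ are pairwise distinct non-trivial knots of equal genus, and either all of them are fibered or none is. \qed
\end{cor}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. The results of \cite{HW} on geography and on the identity monodromy are independent of it and are not treated here.

\subsection{Earlier proofs}
Hedden and Watson prove (i) by combining the skein exact sequence with a description of $\tau$ in terms of $\HFKm$ and the bound $|\tau|\le g_4$; see also Moore and Starkston \cite{MS}. Most of their work goes into (ii). They build an oriented skein sequence for Khovanov homology from iterated mapping cones. They then determine its connecting maps by a case analysis, which uses Turner's spectral sequence \cite{Turner}, the slice genus bound for the associated Rasmussen invariant, and unknot detection in both homology theories.

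Wang \cite{Wang} extended the theorem to band sums of arbitrary split links and found an exact formula for the Khovanov homology of $K_i$. He splits the skein triangles using maps induced by ribbon concordances. Even for the unlink, this calls on the functoriality of both theories, the injectivity theorems of Zemke \cite{Zemke} and Levine--Zemke \cite{LZ}, and the compatibility of the concordance maps with the triangles. Kotelskiy, Lidman, Moore, Watson and Zibrowius \cite{KLMWZ} gave another proof that the knots are distinct, based on the classification of Khovanov tangle complexes by immersed multicurves.

\subsection{From the unlink to the knot and back}
In each theory we map from the unlink to the band sum and return.

In Khovanov homology the outward map is a saddle map, and the round trip is the action of a basepoint. The reduced homology of the unlink is two-dimensional, and it follows at once that the saddle has rank one. The mapping cone of this saddle is, by definition, the complex of the knot with one more half twist. This gives Wang's formula for the unlink (Theorem \ref{thm:Kh}) directly from the cube of resolutions. Non-triviality of $K$ is used only in the last line, through the theorem of Kronheimer and Mrowka \cite{KM}. That theorem is also an input to \cite{HW}, and the spectral sequence behind it is an input to \cite{Wang}.

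In knot Floer homology we keep the exact sequence used in \cite{HW}, and the saving is more modest. Each $K_i$ occurs in two consecutive skein sequences, which supply the outward and return maps. Gradings force the composite to be non-zero, and this replaces the appeal to $\tau$ and the four-ball genus.

The formula for a saddle followed by its reverse is the standard neck-cutting relation \cite{BN}; in the form we use, it is \cite[Lemma 2.4]{HN}. Composing a cobordism with its reverse is also the idea behind \cite{Zemke,LZ,Sarkar}. The formula even appears in \cite[Section 3.1]{HW}, where it serves to identify the third term of the oriented sequence. Our observation is that it already computes the maps in the unoriented one.

\subsection{Organization}
Section \ref{sec:back} states the facts that we quote. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:remarks} gives an example and comments on other split links.

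\section{Background on the two homology theories}\label{sec:back}

Throughout, $L$ denotes the two-component unlink.

\subsection{Properties of knot Floer homology}
To a knot $J$ one associates a finitely generated free complex $\CFKm(J)$ over $\F[U]$, with homology $\HFKm(J)$ \cite{OSknots,Rasmussen}. It carries Maslov and Alexander gradings $(m,a)$, and $U$ has degree $(-2,-1)$. The homology of $\CFKm(J)/U$ is $\HFKa(J)$. If $M=\HFKm(J)$, the long exact sequence for multiplication by $U$ gives
\begin{equation}\label{eq:hat}
\HFKa_m(J,a)\cong (M/UM)_{m,a}\oplus(\ker U|_M)_{m+1,a+1}.
\end{equation}
Setting $U=1$ instead yields a complex, graded by $m-2a$, which computes $\widehat{HF}(S^3)=\F$. This is the source of the first fact we need.

\begin{named}{Rank One}[{\cite[Section 6.1]{OSS}}]
For any knot $J$, the quotient of $\HFKm(J)$ by its torsion submodule is isomorphic to $\F[U]$ and is supported on the line $m=2a$.
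\end{named}

\begin{named}{Skein Exact Sequence}[{\cite[Theorem 1.1]{OSskein}, \cite[Chapter 9]{OSS}}]
Let $J_+$ and $J_-$ be knots whose diagrams differ at one crossing, which is positive in $J_+$ and negative in $J_-$. Let $J_0$ be the oriented resolution, and put $W=H_*(\CFKm(J_0)/(U_1-U_2))$. There is an exact sequence of $\F[U]$-modules
\[
\cdots\to W\xrightarrow{\ h\ }\HFKm(J_+)\xrightarrow{\ f\ }\HFKm(J_-)\xrightarrow{\ g\ }W\xrightarrow{\ h\ }\cdots
\]
in which $f$ and $h$ have degree $(0,0)$ and $g$ has degree $(-1,0)$.
\end{named}

When $J_0=L$ we have
\begin{equation}\label{eq:W}
W=\F[U]e_0\oplus\F[U]e_1,\qquad \deg e_0=(0,0),\quad \deg e_1=(-1,0).
\end{equation}
Indeed, the genus zero Heegaard diagram of $L$ has two generators, and its two unmarked bigons cancel. The gradings can be read off from the sequence itself: when $J_\pm$ are one-crossing unknots, $W\ne0$ forces $f=0$.

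\subsection{Properties of Khovanov homology}
Let $A=\F[X]/(X^2)$, with $\deg 1=1$ and $\deg X=-1$. Write $\mu$ for its product and $\delta$ for the coproduct
\[
\delta(1)=1\otimes X+X\otimes1,\qquad \delta(X)=X\otimes X.
\]
The complex $CKh(D)$ of an oriented link diagram $D$ is a direct sum over the complete resolutions of $D$, with a tensor factor $A$ for each circle. Its differential is the sum of the edge maps of the cube of resolutions, each given by $\mu$ or $\delta$ \cite{Kh}. Suppose $D$ has $n_+$ positive and $n_-$ negative crossings. An element of degree $d$, in a resolution where $r$ crossings receive the $1$-smoothing, then has homological and quantum gradings
\begin{equation}\label{eq:gr}
(r-n_-,\ d+r+n_+-2n_-).
\end{equation}
At a positive crossing the $0$-smoothing is the oriented one.

Let $D_0$ and $D_1$ be the two smoothings of one crossing of $D$. The edge maps at that crossing form a chain map $S\colon CKh(D_0)\to CKh(D_1)$, the \emph{saddle map}. By construction $CKh(D)$ is the mapping cone of $S$, up to grading shifts. Changing the crossing exchanges the two smoothings and gives the \emph{reverse saddle map} $S'\colon CKh(D_1)\to CKh(D_0)$.

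A marked point $p_k$ on the diagram defines an operator $x_k$, which multiplies by $X$ on the circle through $p_k$. It commutes with all edge maps. The reduced complex is $\CKhr(D)=CKh(D)/x_1CKh(D)$, with the quantum grading lowered by one \cite{KhPatterns}. The saddle maps and $x_2$ descend to it. For a knot $J$, its homology $\Khr(J)$ depends only on the unoriented knot type, and we set
\[
P(J)=\sum_{u,j}\dim\Khr{}^{u,j}(J)\,t^uq^j\in\Z[t^{\pm1},q^{\pm1}].
\]
The unknot has $P=1$, and putting $t=-1$ gives the Jones polynomial $V_J$.

The action of $x_2$ on homology does not depend on the diagram \cite[Proposition 2.2 and the discussion after Remark 2.5]{HN}. Computing with the crossingless diagram of $L$ gives the following.

\begin{named}{Homology of the Unlink}[{\cite[Section 2.1]{HN}}]
Take any diagram of $L$, with $p_1$ and $p_2$ on different components. Its reduced homology has a basis $v_+,v_-$, where $v_\pm$ has bigrading $(0,\pm1)$ and $x_2v_+=v_-$.
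\end{named}

\begin{named}{Unknot Detection}[{\cite[Section 1.1]{KM}}]
If $J$ is a non-trivial knot, then $P(J)\neq1$.
\end{named}

Kronheimer and Mrowka show that the integral reduced homology of such a knot has rank greater than one. The dimension over $\F$ is at least this rank, by the universal coefficient theorem.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove (i) in Theorem \ref{thm:HFK} and (ii) in Theorem \ref{thm:Kh}. The two proofs are independent.

For $n\in\frac12\Z$, let $K_n$ be obtained from $K$ by adding $2n$ half twists to the band. The band joins different components of $L$, so $K_n$ is a knot, and it runs along the two edges of the band in opposite directions. We call a half twist positive if it creates a positive crossing between these edges. The other convention replaces $n$ by $-n$, which does not affect Theorem \ref{thm:main}.

Choose a diagram of $K_n$ and a disk $B$ which meets it only in the two edges of a short flat piece of the band. Altering the diagram inside $B$ gives:
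\[
\begin{array}{ll}
K_{n+1/2} & \text{if we insert a positive half twist;}\\
K_{n-1/2} & \text{if we insert a negative half twist;}\\
L & \text{if we insert the other crossingless pair of arcs.}
\end{array}
\]
The last operation cuts the band, whose two halves then retract. It is the oriented resolution of either new crossing. In particular, $(J_+,J_-,J_0)=(K_{i+1},K_i,L)$ is a skein triple for every $i$.

\begin{theorem}\label{thm:HFK}
Up to bigraded isomorphism, the module $\HFKm(K_i)$ and the vector space $\HFKa(K_i)$ are independent of $i\in\Z$.
\end{theorem}

\begin{proof}
Let $M_i=\HFKm(K_i)$, and let $T_i$ be its torsion submodule. For every $i$ there is an exact sequence
\[
W\xrightarrow{\ h_{i+1}\ }M_{i+1}\xrightarrow{\ f\ }M_i\xrightarrow{\ g_i\ }W\xrightarrow{\ h_{i+1}\ }M_{i+1},
\]
with $W$ as in \eqref{eq:W}. We compute the round trip $g_ih_i$ on $e_0$.

Since $W$ is free, $g_i$ factors through $M_i/T_i\cong\F[U]$, which lies on the line $m=2a$. Its image therefore lies on the line $m=2a-1$, that is, in $\F[U]e_1$. The element $h_{i+1}(e_1)$ has bigrading $(-1,0)$, so it is torsion; hence $\im g_i=\ker h_{i+1}$ is non-zero. A non-zero homomorphism $\F[U]\to\F[U]$ is injective. Thus, for all $i$,
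\[
\ker g_i=T_i\qquad\text{and}\qquad \ker h_i=\im g_{i-1}\subseteq\F[U]e_1 .
\]
The second statement shows that $h_i(e_0)$ is not torsion, and then the first shows that $g_ih_i(e_0)\ne0$. This element has bigrading $(-1,0)$, so
\[
g_ih_i(e_0)=e_1 .
\]

It follows that $g_i$ maps onto $\F[U]e_1$, with a splitting given by $e_1\mapsto h_i(e_0)$. So for all $i$,
\[
M_i=\F[U]h_i(e_0)\oplus T_i,
\]
where the first summand is free on a generator of bigrading $(0,0)$. By exactness $h_{i+1}(e_1)=0$, so $\ker f=\im h_{i+1}$ is precisely the first summand of $M_{i+1}$. Hence $f$ maps $T_{i+1}$ isomorphically onto $\im f=\ker g_i=T_i$, and $M_{i+1}\cong M_i$. The claim for $\HFKa$ follows from \eqref{eq:hat}.
\end{proof}

We turn to the second identity in \eqref{eq:poly}. Its lift to Khovanov homology is the unlink case of a formula of Wang \cite[Theorem 1.8]{Wang}.

\begin{theorem}\label{thm:Kh}
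For all $n\in\frac12\Z$,
\[
P(K_n)-1=(tq^2)^{2n}\,\big(P(K)-1\big).
\]
If $K$ is non-trivial, the polynomials $P(K_n)$ are pairwise distinct.
\end{theorem}

\subsection{The saddle map in Khovanov homology}
Fix $n$, and let $D$ be the diagram of $K_{n+1/2}$ described above. At its positive crossing in $B$, the $0$-smoothing $D_0$ is a diagram of $L$ and the $1$-smoothing $D_1$ is a diagram of $K_n$. Of the four points where these diagrams meet $\partial B$, let $p_1$ and $p_2$ be a diagonally opposite pair. They lie on different arcs of $D_0\cap B$, and so on different components of $L$.

\begin{proposition}\label{prop:saddle}
The kernel of $S_*\colon\Khr(L)\to\Khr(K_n)$ is spanned by $v_-$.
\end{proposition}

\begin{proof}
On $CKh(D_0)$ we have
\begin{equation}\label{eq:neck}
S'S=x_1+x_2\qquad\text{and}\qquad S\,(x_1+x_2)=0 .
\end{equation}
To check this, fix a complete resolution of $D_0$. If $p_1$ and $p_2$ lie on the same circle, then $x_1+x_2=0$ and $S'S=\mu\delta=0$. If they lie on different circles, then $S=\mu$ and $S'=\delta$, and \eqref{eq:neck} amounts to the identities
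\[
\delta\mu(y\otimes z)=Xy\otimes z+y\otimes Xz,\qquad \mu(Xy\otimes z+y\otimes Xz)=0
\]
for $y,z\in\{1,X\}$.

On the reduced complex $x_1=0$. Therefore $S_*v_-=S_*x_2v_+=0$, whereas $S'_*S_*v_+=x_2v_+=v_-\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kh}]
Give $D_0$ the orientation induced by $D$. Outside $B$, an orientation of $D_1$ is obtained by reversing one component of $D_0$. This changes the signs of exactly those crossings which involve both components. Half of these are positive, because $L$ has linking number zero. So $D_0$ and $D_1$ have the same numbers $n_+$ and $n_-$, and $D$ has one more positive crossing.

By \eqref{eq:gr}, it follows that $S$ has degree $(0,-1)$ and that the mapping cone gives a short exact sequence of bigraded complexes
\[
0\to tq^2\,\CKhr(D_1)\to\CKhr(D)\to q\,\CKhr(D_0)\to0,
\]
where the monomials denote grading shifts. Its connecting map is $S_*$, so
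\[
\Khr(K_{n+1/2})\cong q\ker S_*\ \oplus\ tq^2\coker S_* .
\]
By Proposition \ref{prop:saddle}, the kernel of $S_*$ is one copy of $\F$ in bigrading $(0,-1)$, and the image is one copy of $\F$ in bigrading $(0,0)$. Hence
\[
P(K_{n+1/2})=1+tq^2\big(P(K_n)-1\big).
\]
This holds for every $n\in\frac12\Z$, which proves the formula. If $K$ is non-trivial, then $P(K)-1\ne0$ by unknot detection, and distinct monomial multiples of a non-zero Laurent polynomial are distinct.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

\subsection{An example}
The square knot is the $(3,-3,0)$ pretzel knot. It is a band sum of two unknots, and twisting the band changes the last pretzel parameter. At $q=1$,
\[
P(K)=(1+t^2+t^3)(1+t^{-2}+t^{-3})=t^{-3}+t^{-2}+t^{-1}+3+t+t^2+t^3 .
\]
For $K_{1/2}$, Theorem \ref{thm:Kh} gives dimensions $1,1,2,2,1,1,1$ in homological gradings $-2,\dots,4$. For $K_1$ it gives $1,2,1,2,1,1,1$ in gradings $-1,\dots,5$. Up to mirroring these knots are $6_1$ and $8_{20}$, and the dimensions agree with their known homology.

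\subsection{Other split links}
The saddle argument also recovers Wang's twisting formula when $L$ is replaced by the split union of any two knots $J$ and $J'$. The reduced homology of this link is $\Khr(J)\otimes Kh(J')$, which is free over $\F[x_2]/(x_2^2)$ by a theorem of Shumakovitch \cite{Shumakovitch}. So $\im x_2=\ker x_2$ on homology, and this subspace has Poincar\'e polynomial $q^{-1}P(J)P(J')$. The identities \eqref{eq:neck} give $\im x_2\subseteq\ker S_*\subseteq\ker x_2$, so all three subspaces agree. The proof of Theorem \ref{thm:Kh} then yields
\[
P(K_n)-P(J)P(J')=(tq^2)^{2n}\big(P(K)-P(J)P(J')\big).
\]
To separate the knots in this generality, one must also know that the right-hand side is non-zero for every non-trivial band. That is Wang's trivial band detection theorem \cite{Wang}, which we do not reprove.

\end{document}
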